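\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}
\title[Recurrent closed subsets and uniform rigidity]{When does recurrence of all closed subsets force uniform rigidity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

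\begin{abstract}
We prove that a minimal t.d.s., or any t.d.s. with the marker property, is uniformly rigid if and only if each of its closed subsets is a recurrent point of the hyperspace.

For general systems the equivalence fails. We construct a one-dimensional pointwise periodic counterexample and, for every $n$, a transitive aperiodic t.d.s. whose hyperspace is $n$-rigid but not $(n+1)$-rigid. These results answer several questions of Li, Oprocha, Ye and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{topological dynamical system} (t.d.s.) we mean a compact metric space $X$ together with a homeomorphism $T\colon X\to X$. Systems in which every point is recurrent were studied by Katznelson and Weiss \cite{KW}. Glasner and Maon \cite{GM} considered a scale of stronger properties. At its top is uniform rigidity, which asks that non-zero powers of $T$ come uniformly close to the identity.

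\medskip
The map $T$ also acts on the hyperspace $K(X)$ of non-empty closed subsets of $X$. The comparison of the two actions goes back to Bauer and Sigmund \cite{BS}; see \cite{AAN,Nag} for later work. Li, Oprocha, Ye and Zhang \cite{LOYZ} proved that $(X,T)$ is uniformly rigid if and only if $K(X)$ is weakly rigid, that is, $n$-rigid for \textit{every} $n$. Their Problem~1 asks whether $1$-rigidity of $K(X)$, i.e. the recurrence of each single closed set, is really a weaker condition. The two conditions were known to agree for minimal zero-dimensional systems \cite{GM}, for countable spaces, and for group skew products over a minimal equicontinuous system \cite[Theorems 5.13 and 5.10]{LOYZ}. For minimal distal systems built from $n$ skew products, $n$-rigidity of $K(X)$ was shown to suffice \cite[Theorem 5.12]{LOYZ}, and Problem~3 of that paper asks about the remaining minimal distal cases. We quote \cite{LOYZ} with the numbering of its arXiv version.

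\medskip
We show that for \textit{all} minimal systems, and for all systems with the marker property, $K(X)$ is pointwise recurrent if and only if $(X,T)$ is uniformly rigid (see Theorem~\ref{main}). This settles both parts of Problem~3 (see Corollary~\ref{cor}). The reason is that in a zero entropy system with markers, the visits of an orbit to one suitable set determine the orbit up to a prescribed error (see Theorem~\ref{coding}). This is in the spirit of the embedding theorems of Krieger \cite{Kr} and Lindenstrauss \cite{Lin}. The main difficulty is that the space need not have clopen sets, so the code must be readable also at boundary points. It is handled in Section~\ref{sec:cuts}.

\medskip
Without markers the situation is different, and the example asked for in Problem~1 exists. It can be taken to be an arc of fixed points together with countably many periodic orbits, so it has the least possible dimension (see Proposition~\ref{dim0} and Theorem~\ref{dim1}). Moreover, for each $n$ there is a transitive aperiodic system whose hyperspace is $n$-rigid but not $(n+1)$-rigid (see Theorem~\ref{levels}). Hence no fixed $n$ can replace weak rigidity in the theorem of \cite{LOYZ}, and neither transitivity nor aperiodicity can replace the marker property in ours. These hyperspaces also answer the question, recorded in \cite[Section 2.1]{LOYZ}, whether for $n\ge2$ an $n$-rigid system can fail to be $(n+1)$-rigid.

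\medskip
Our examples run through a dense list of perturbations on rapidly growing time scales. A similar device was used for linear operators by Aug\'e \cite{Au}, and by Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP} to separate the recurrence of consecutive direct sums. To remove periodic points we use the products of spheres introduced by Dranishnikov and Levin \cite{DL}. We need a variant of their Borsuk--Ulam theorem, which is derived from the Segal conjecture in Appendix~\ref{app}. Nothing but the aperiodicity in Theorem~\ref{levels} depends on this deep result.

\section{Preliminaries}

We write $d$ for the metric of $X$ and $B_\ep(A)$ for the open $\ep$-neighborhood of a set $A$. A map \textit{varies by at most $\ep$} on a set if the image of this set has diameter at most $\ep$.

\subsection{Recurrence and rigidity}
A point $x$ is \textit{recurrent} if $T^{m_k}x\to x$ for a sequence with $|m_k|\to\infty$, and \textit{positively recurrent} if one can take $m_k\to+\infty$. The system is \textit{$n$-rigid} if every point of the product system $X^n$ is recurrent, and \textit{weakly rigid} if this holds for all $n$. A $1$-rigid system is also called \textit{pointwise recurrent}. The system is \textit{rigid} (resp. \textit{uniformly rigid}) if $T^{m_k}\to\id$ pointwise (resp. uniformly) for some $m_k\to\infty$. Uniform rigidity is equivalent to $\inf_{m\ne0}\max_x d(T^mx,x)=0$. The system is \textit{aperiodic} if it has no periodic points.

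Put $d_N(x,y)=\max_{0\le j<N}d(T^jx,T^jy)$, and let $\spn(N,\ep)$ be the least number of open $d_N$-balls of radius $\ep$ covering $X$. Zero topological entropy means that $\log\spn(N,\ep)=o(N)$ for each $\ep>0$.

\subsection{Hyperspace}
The space $K(X)$ carries the Hausdorff metric
$$d_H(A,A')=\inf\{\ep>0\colon A\subset B_\ep(A'),\ A'\subset B_\ep(A)\}$$
and the homeomorphism $T_KA=T(A)$. Assuming $T$ invertible costs nothing here, since a map under which all two-point sets are positively recurrent is injective. By looking at a finite $\ep/2$-dense subset of $A$ we see that
\begin{equation}\label{half}
\text{if $T^{m_k}\to\id$ pointwise, then $A\subset B_\ep(T^{m_k}A)$ for all large $k$.}
\end{equation}
We shall use the following two results.

\begin{thm}[{\cite[Theorem 4.2 and Corollary 5.8]{LOYZ}}]\label{known}
Let $(X,T)$ be a t.d.s.
\begin{enumerate}
\item Uniform rigidity of $X$, uniform rigidity of $K(X)$ and weak rigidity of $K(X)$ are equivalent.
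\item If $K(X)$ is pointwise recurrent, then $K(X)$, and hence $X$, has zero topological entropy.
\end{enumerate}
\end{thm}

\subsection{Markers}
A t.d.s. has the \textit{marker property} if for every $N$ there is an open set $V$ with $V\cap T^iV=\emptyset$ for $0<i<N$ and $X=\bigcup_{i\in\Z}T^iV$. In an infinite minimal system any sufficiently small ball will do. The property passes to extensions, and every aperiodic finite-dimensional system has it \cite[Theorem 6.1]{Gut}.

We need markers whose gaps are also bounded from above. The function $\theta$ below is the level function of Lindenstrauss \cite[Lemma 3.3]{Lin}.

\begin{lem}\label{marker}
If $(X,T)$ has the marker property, then for each $N\in\N$ there is an open set $W$ such that $\ol W\cap T^i\ol W=\emptyset$ for $0<i<N$ and $X=\bigcup_{i=0}^{5N}T^iW$.
\end{lem}

\begin{proof}
Take $V$ as in the definition, with $6N$ in place of $N$. By compactness there is a continuous $\varphi\colon X\to[0,1]$ with support $F\subset V$ such that finitely many of the sets $T^i\{\varphi=1\}$, $i\ge0$, cover $X$. Then
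$$\theta(x)=\sum_{k\ge0}\prod_{i=0}^k\bigl(1-\varphi(T^{-i}x)\bigr)$$
is a finite sum of continuous functions, and $\theta(Tx)=\theta(x)+1$ whenever $\varphi(Tx)=0$. Put $\Lambda=(N+\frac12)\Z$ and
$$W=\{x\colon \dist(\theta(x),\Lambda)<1/3 \text{ and } T^ix\notin F\text{ for }1\le i\le N\}.$$
If $x,T^ix\in\ol W$ with $0<i<N$, then $\theta(T^ix)=\theta(x)+i$. This gives $\dist(i,\Lambda)\le2/3$, which is false.

Any $x$ visits $F$ at most once at the times $1,\dots,6N$. So for some $a\in[0,3N]$ it avoids $F$ at the times $a+1,\dots,a+3N$. Then $\theta(T^{a+j}x)=\theta(T^ax)+j$ for $0\le j\le2N$. These $j$ represent all classes of $\frac12\Z$ modulo $\Lambda$, so $T^{a+j}x\in W$ for one of them. Thus $X=\bigcup_{i=0}^{5N}T^{-i}W$, and it remains to apply $T^{5N}$.
\end{proof}

\section{Zero entropy and cuts}\label{sec:cuts}

\begin{de}
A \textit{cut} of $X$ is a pair $(C,C')$ of disjoint closed subsets of $X$. It \textit{splits} $(x,y)$ if $x\in C$ and $y\in C'$. For $E\subset X\times X$, let $\kappa(E)$ be the least number of cuts such that each pair in $E$ is split by one of them.
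\end{de}

Clearly $\kappa$ is monotone and subadditive, and it is finite on closed sets missing the diagonal. Put $E_N(\ep)=\{(x,y)\colon d_N(x,y)\ge\ep\}$. Our aim is to show that zero entropy forces $\kappa(E_N(\ep))=o(N)$. This does not follow just by counting balls, because the balls of a cover may overlap with high multiplicity.

\begin{lem}\label{circle}
Let $K\ge2$ be an integer and $g\colon X\to\R$ be continuous. Then
$$\kappa\{(x,y)\colon \dist(g(x)-g(y),K\Z)\ge1\}\le6\lceil\log_2K\rceil.$$
\end{lem}

\begin{proof}
For $a\in\{0,\frac13,\frac23\}$ consider the $K$ disjoint arcs $[a+i+\frac19,a+i+\frac89]$, $0\le i<K$, in $\R/K\Z$. A point of the circle lies outside their union for at most one $a$. Hence two points at distance at least $1$ lie, for some $a$, in two different arcs, whose indices differ in some binary digit. For each $a$ and each position of a digit, let $C_b$ be the preimage under $g$ of the union of the arcs with digit $b$ in that position. The cuts $(C_0,C_1)$ and $(C_1,C_0)$ are as required.
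\end{proof}

The next lemma compresses a vector of small $\ell^1$-norm. The idea is to record the inverse function of its partial sums, and only modulo a small integer.

\begin{lem}\label{sparse}
Let $1\le D\le M$ be integers and let $w_1,\dots,w_M\colon X\to[0,1]$ be continuous with $\sum_iw_i\le D$. Let $E$ be the set of pairs $(x,y)$ such that $|w_i(x)-w_i(y)|\ge1/2$ for some $i$. Then
$$\kappa(E)\le144D\bigl\lceil\log_2(\lceil M/D\rceil+2)\bigr\rceil.$$
\end{lem}

\begin{proof}
Put $\delta=D/M$ and $K=\lceil1/\delta\rceil+2$. For $x\in X$ let $p_x$ be the piecewise linear homeomorphism of $[0,\infty)$ with slope $\delta+w_i(x)$ on $[i-1,i]$, $1\le i\le M$, and slope $\delta$ on $[M,\infty)$. All slopes lie in $[\delta,2]$, and $p_x(M)\le2D$. The functions
$$g_l(x)=12\,p_x^{-1}(l/12),\qquad l=0,1,\dots,24D,$$
are continuous, $g_0=0$ and $0\le g_{l+1}-g_l\le1/\delta$. By Lemma~\ref{circle} it suffices to show that $(x,y)\notin E$ if all the numbers $\Delta_l=g_l(x)-g_l(y)$, $1\le l\le24D$, satisfy $\dist(\Delta_l,K\Z)<1$.

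We have $\Delta_0=0$. If $|\Delta_l|<1$, then $|\Delta_{l+1}|<1+1/\delta\le K-1$, and so $|\Delta_{l+1}|<1$. Thus $|\Delta_l|<1$ for all $l$. Given $t\in[0,M]$, take the least $l$ with $l/12\ge p_x(t)$. Then $t\le p_x^{-1}(l/12)<p_y^{-1}(l/12)+1/12$, whence
$$p_y(t)<l/12+2/12<p_x(t)+1/4.$$
By symmetry $|p_x-p_y|<1/4$ on $[0,M]$. Since $w_i(x)=p_x(i)-p_x(i-1)-\delta$, we get $|w_i(x)-w_i(y)|<1/2$ for every $i$.
\end{proof}

To produce such a vector we place the boundaries of a partition at random. A related random choice is used by Lindenstrauss and Weiss \cite{LW} to bound mean dimension by metric mean dimension.

\begin{prop}\label{key}
If $(X,T)$ has zero topological entropy, then $\kappa(E_N(\ep))=o(N)$ for every $\ep>0$.
\end{prop}

\begin{proof}
By compactness there are continuous $f_1,\dots,f_H\colon X\to[0,1]$ such that whenever $d(x,y)\ge\ep$, we have $f_h(x)=1$ and $f_h(y)=0$ for some $h$. Fix $L\in\N$. Put $r=\spn(L,\ep/4)$, let $x_1,\dots,x_r$ be the centers of the corresponding balls, and write $g_a(x)=d_L(x,x_a)$. Fix $\eta>0$ with $16r\eta/\ep\le8^{-L}$.

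For $\rho\in[\ep/4,\ep/2]$ and $1\le a\le r$ put
$$u_a^\rho=\min\{\rho-g_a,\ g_1-\rho,\dots,g_{a-1}-\rho\},\qquad v_a^\rho=\min\{1,\max\{0,u_a^\rho/\eta\}\},$$
and let $v^\rho=\sum_av_a^\rho$. The sets $\{v_a^\rho>0\}$, $1\le a\le r$, are pairwise disjoint, and two points of the same set are at $d_L$-distance less than $\ep$. If $|g_a(x)-\rho|\ge\eta$ for all $a$, then $v^\rho(x)=1$, as one sees by taking the least $a$ with $g_a(x)<\rho$.

Let $B$ be any multiple of $L$ so large that $\spn(BL,\eta)\le2^B$, and let $\mathcal F$ be the set of centers of the corresponding balls. Choose $\rho_0,\dots,\rho_{B-1}$ independently and uniformly in $[\ep/4,\ep/2]$. Call $b$ \textit{bad} for $z\in\mathcal F$ if $|g_a(T^{bL}z)-\rho_b|<2\eta$ for some $a$. This event has probability at most $16r\eta/\ep\le 8^{-L}$. So the probability that some $z\in\mathcal F$ has $B/L$ or more bad indices is at most
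$$2^B\cdot2^B\cdot(8^{-L})^{B/L}<1.$$
Fix radii for which this does not happen. Every $x$ satisfies $d_{BL}(x,z)<\eta$ for some $z\in\mathcal F$. Therefore $v^{\rho_b}(T^{bL}x)=1$ for all but at most $B/L$ indices $b$.

Now consider the $M=B(r+HL)$ functions
$$v_a^{\rho_b}\circ T^{bL}\qquad\text{and}\qquad(1-v^{\rho_b}\circ T^{bL})\cdot(f_h\circ T^{bL+j}),$$
where $0\le b<B$, $1\le a\le r$, $1\le h\le H$ and $0\le j<L$. Their sum is at most $D=(H+1)B$. Let $(x,y)\in E_{BL}(\ep)$, and take $b,j$ with $d(T^{bL+j}x,T^{bL+j}y)\ge\ep$. If $v^{\rho_b}(T^{bL}x)\ge1/2$, then a function of the first kind is at least $1/2$ at $x$ and vanishes at $y$. Otherwise a function of the second kind has this property. As $1\le M/D\le r+L$, Lemma~\ref{sparse} gives
$$\kappa(E_{BL}(\ep))\le144(H+1)B\lceil\log_2(r+L+2)\rceil.$$
Since $\kappa(E_N(\ep))$ is non-decreasing in $N$,
$$\limsup_{N\to\infty}\frac{\kappa(E_N(\ep))}N\le\frac{144(H+1)\lceil\log_2(\spn(L,\ep/4)+L+2)\rceil}L.$$
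The number $H$ does not depend on $L$, so the right side tends to $0$ as $L\to\infty$.
\end{proof}

\section{Pointwise recurrence}

\subsection{Systems with markers}
We write the cuts of Proposition~\ref{key} along the levels of a tower, in the manner of \cite{Kr}.

\begin{thm}\label{coding}
Let $(X,T)$ have zero topological entropy and the marker property. For every $\ep>0$ there are $A\in K(X)$ and $\eta>0$ such that for all $m\in\Z$,
$$T^mA\subset B_\eta(A)\quad\Longrightarrow\quad d(T^mx,x)<\ep\text{ for all }x\in X.$$
\end{thm}

\begin{proof}
By Proposition~\ref{key} there is $N$ such that $M=\kappa(E_{5N+1}(\ep))$ satisfies $2M+3\le N$. Let $(C_i,C_i')$, $1\le i\le M$, be the corresponding cuts, and choose open sets $O_i\supset C_i$ with $\ol{O_i}\cap C_i'=\emptyset$. Take $W$ from Lemma~\ref{marker} and put
$$U=W\cup TW\cup\bigcup_{i=1}^MT^{2i+1}(W\cap O_i),\qquad A=\ol U.$$

We claim that $d(x,y)<\ep$ provided that
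\begin{equation}\label{dom}
T^jx\in U\ \Longrightarrow\ T^jy\in A\qquad\text{for all }j\in\Z.
\end{equation}
Suppose that \eqref{dom} holds and $d(x,y)\ge\ep$. Choose $0\le j\le5N$ with $x'=T^{-j}x\in W$, and put $y'=T^{-j}y$. Then $(x',y')$ satisfies \eqref{dom} and belongs to $E_{5N+1}(\ep)$, so $x'\in C_i$ and $y'\in C_i'$ for some $i$. The point $x'$ visits $U$ at the times $0$, $1$ and $2i+1$. Hence $y'$ visits $A$ at these times.

Each time at which $y'$ visits $A$ has the form $t+s$, where $T^ty'\in\ol W$ and $s\in\{0,1,3,5,\dots,2M+1\}$. Distinct values of $t$ differ by at least $2M+3$. So this representation is unique, and two consecutive visits can occur only with $s=0$ and $s=1$. It follows that $t=0$ is one of the values. The visit at time $2i+1$ then has $t=0$ and $s=2i+1$, which forces $y'\in\ol{O_i}$. This contradicts $y'\in C_i'$ and proves the claim.

If no $\eta$ works for $A$, there are $m_k$ and $x_k$ with $T^{m_k}A\subset B_{1/k}(A)$ and $d(T^{m_k}x_k,x_k)\ge\ep$. We may assume that $x_k\to x$ and $T^{m_k}x_k\to y$. If $T^jx\in U$, then $T^jx_k\in A$ for large $k$. Thus $T^jT^{m_k}x_k\in B_{1/k}(A)$, and $T^jy\in A$. So \eqref{dom} holds while $d(x,y)\ge\ep$, a contradiction.
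\end{proof}

\begin{thm}\label{main}
Let $(X,T)$ be a t.d.s. which is minimal or has the marker property. Then the following are equivalent:
\begin{enumerate}
\item $(K(X),T_K)$ is pointwise recurrent;
\item $(K(X),T_K)$ is weakly rigid;
\item $(X,T)$ is uniformly rigid.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{known}(1) only $(1)\Rightarrow(3)$ needs a proof. Finite systems are uniformly rigid, so we may assume the marker property. By Theorem~\ref{known}(2) the entropy of $X$ is zero. Given $\ep>0$, take $A$ and $\eta$ from Theorem~\ref{coding}. Since $A$ is recurrent, $T^mA\subset B_\eta(A)$ for some $m\ne0$. Then $d(T^mx,x)<\ep$ for all $x$.
\end{proof}

In particular the theorem applies to every extension of an infinite minimal system and to every aperiodic finite-dimensional system.

\begin{cor}\label{cor}
Let $(X,T)$ be as in Theorem~\ref{main}, for instance minimal and distal. If $K(X)$ is $n$-rigid for some $n\ge1$, then $X$ and all the iterated hyperspaces $K(X),K(K(X)),\dots$ are uniformly rigid and have zero entropy.
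\end{cor}

\begin{proof}
An $n$-rigid system is pointwise recurrent. Apply Theorem~\ref{main}, and then Theorem~\ref{known} repeatedly.
\end{proof}

Thus in \cite[Problem 3]{LOYZ} the answer to (1) is positive and the answer to (2) is negative. Problem 2(1) of that paper, on the entropy of iterated hyperspaces, has a positive answer for systems with markers.

\subsection{Dimensions zero and one}
In dimension zero no markers are needed. The following observation is simple and presumably known.

\begin{prop}\label{dim0}
If $X$ is zero-dimensional and $K(X)$ is pointwise recurrent, then $(X,T)$ is uniformly rigid.
\end{prop}

\begin{proof}
Let $U\neq\emptyset$ be clopen. Replacing $T$ by $T^{-1}$ if needed, assume that $U$ is positively recurrent. Then $T^mU\subset U$ for some $m>0$. The set $U$ is positively recurrent for $T_K^m$ too, and $T^{jm}U\subset T^mU$ for $j\ge1$. Hence $T^mU=U$. Now take a common period of the members of a fine clopen partition.
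\end{proof}

\begin{thm}\label{dim1}
There is a pointwise periodic t.d.s. $(X,T)$, with $X\subset\R^2$ the union of a segment and a countable set, such that $K(X)$ is pointwise recurrent and $(X,T)$ is not uniformly rigid.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the space of pairs $(\alpha,\beta)$ of continuous maps $[0,1]\to[0,1]$ with $\alpha(0)=\alpha(1)=\beta(0)=\beta(1)$ and $\max|\alpha-\beta|\ge1/4$. Choose a sequence $(\alpha_k,\beta_k)$, every tail of which is dense in $\mathcal P$ for the uniform metric. Choose integers $q_k\ge2$ such that $\alpha_{k+1}$ and $\beta_{k+1}$ vary by at most $1/k$ on intervals of length $1/q_k$. Put $m_1=1$ and $m_{k+1}=q_km_k$.

Let $\omega_k\colon\R\to[0,1]$ be the $q_k$-periodic function which runs through $\beta_k$ on $[0,1]$ and through $\alpha_k$ on each of $[1,2],\dots,[q_k-1,q_k]$. Let $O_k$ consist of the points
$$p_{k,j}=(\omega_k(j/m_k),e_{k,j}),\qquad j\in\Z/m_{k+1}\Z,$$
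where the numbers $e_{k,j}\in(0,1/k]$ are all distinct. Put $X=([0,1]\times\{0\})\cup\bigcup_kO_k$, with the maximum metric. Let $T$ be the identity on the segment and $Tp_{k,j}=p_{k,j+1}$.

For $l\ge2$ and $|m|\le m_{l-1}$, the map $T^m$ moves the points of $O_l$ by at most $2/(l-1)$. In particular $T$ is a homeomorphism of the compact set $X$. Also, $T^{m_k}$ fixes $O_l$ pointwise for $l<k$, and moves the points of $O_l$ by at most $2/k$ for $l>k$. On $O_k$ it either keeps the first coordinate or changes it between $\alpha_k(t)$ and $\beta_k(t)$ for some $t$.

Given $m\ne0$, take $k$ with $m_k\mid m$ and $m_{k+1}\nmid m$. For $0\le j\le m_k$ the first coordinates of $p_{k,j}$ and $T^mp_{k,j}$ are $\beta_k(j/m_k)$ and $\alpha_k(j/m_k)$. So if $k\ge17$, some point is moved by at least $1/4-2/(k-1)\ge1/8$. If $k\le16$, then $T^m$ permutes the finite set $O_1\cup\dots\cup O_{16}$ non-trivially. Hence $T$ is not uniformly rigid.

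Let $A\in K(X)$ and $0<\ep<1/2$. By \eqref{half} it suffices to find arbitrarily large $k$ with $T^{m_k}A\subset B_\ep(A)$. If $A_0=\{s\colon(s,0)\in A\}$ is empty, then $A$ is finite and every large $k$ works. Otherwise put $\varphi(s)=\min\{\dist(s,A_0),\ep\}$. For large $k$ we have $\varphi<\ep/2$ at the first coordinates of all points of $A\cap O_k$. We only need $\varphi<\ep$ at the first coordinates of their images under $T^{m_k}$.

This is automatic if $\varphi<\ep$ everywhere. If not, there is $s$ with $\dist(s,A_0)=\ep$. Let $a\in A_0$ be nearest to $s$, say $s=a+\ep$; the other case is symmetric. Then $\varphi(a+r)=r$ for $0\le r\le\ep$. Take a loop $\beta$ based at $a$ which covers $[0,1]$, and put $\alpha=a+\varphi\circ\beta$. Then $(\alpha,\beta)\in\mathcal P$ and $\varphi\circ\alpha=\varphi\circ\beta$. So $|\varphi\circ\alpha_k-\varphi\circ\beta_k|<\ep/2$ for infinitely many $k$, and all large such $k$ work.
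\end{proof}

\section{Finite levels of rigidity}

Fix $n\in\N$ and put $Q=[0,1]^{n+1}$. Given positive integers $d_1,d_2,\dots$, let
$$Z=\prod_{j\ge1}S(\C^{d_j}),\qquad R\bigl((z_j)_j\bigr)=\bigl(\exp(2\pi\sqrt{-1}/2^j)\,z_j\bigr)_j,$$
where $S(\C^{d})$ is the unit sphere. This is the system of \cite{DL}, for the prime $2$. For the metric $\sup_j2^{-j}|z_j-z_j'|$ the map $R$ is an aperiodic isometry, and $R^{2^k}\to\id$ uniformly.

Put $Y=Z\times Q$ and $S=R\times\id$. Let $\rho$ be the maximum metric on $Y$, and let $\pi_1,\dots,\pi_{n+1}\colon Y\to[0,1]$ be the coordinates of $Q$. A \textit{crossing of direction $i$} is a path $\gamma\colon[0,1]\to Y$ with $\pi_i\gamma(0)=0$ and $\pi_i\gamma(1)=1$. We give $\R^n$ the maximum norm. The proof of the following fact is postponed to Appendix~\ref{app}.

\begin{prop}\label{cross}
The numbers $d_j$ can be chosen so that for every continuous $f\colon Y\to\R^n$ and every $\ep>0$ there is a crossing $\gamma$ such that $f$ varies by at most $\ep$ on $\bigcup_{t\in\Z}S^t\gamma([0,1])$.
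\end{prop}

Fix such $d_j$. Choose crossings $\gamma_k$ of directions $i_k$ such that every tail of the sequence $(\gamma_k,i_k)$ is dense among all crossings with their directions. As $S$ is an isometry, for given $f$ and $\ep$ the conclusion of Proposition~\ref{cross} holds with $\gamma=\gamma_k$ for infinitely many $k$.

Fix $o\in Z\times\{0\}$. The faces $\{\pi_i=0\}$ are path connected, so there are paths $\Gamma_k\colon[0,2]\to Y$ with
$$\Gamma_k(0)=o,\qquad\Gamma_k([0,1])\subset\{\pi_{i_k}=0\},\qquad\Gamma_k(1+s)=\gamma_k(s)\ \ (0\le s\le1).$$
Let $q_k\ge64$ be a power of $2$ such that $\Gamma_1,\dots,\Gamma_{k+1}$ vary by at most $1/k$ on intervals of length $32/q_k$. Put $m_1=1$, $m_{k+1}=q_km_k$ and $\ell_k=m_{k+1}/32$, so that $\ell_k\ge2m_k$. For $t\in\Z$ define the $m_{k+1}$-periodic functions
\begin{align*}
u_k(t)&=\dist(t,m_{k+1}/2+m_{k+1}\Z),& a_k&=\min\{1,\max\{0,2-u_k/\ell_k\}\},\\
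b_k&=\max\{0,1-u_k/m_k\},& c_k&=\min\{2,\max\{0,u_k/\ell_k-2\}\},
\end{align*}
and put
$$\sigma_k=\min\Bigl\{a_k+b_k,\ \inf_{j>k}c_j\Bigr\}.$$
Here $a_k$ describes a slow trip to the beginning of $\gamma_k$ and $b_k$ a fast run along $\gamma_k$, while $c_k$ slowly switches off the trips with smaller indices.

If $\sigma_k(t)>0$, then $u_k(t)<2\ell_k$, so $c_k(t)=0$ and $\sigma_j(t)=0$ for $j<k$. Thus $\sigma_k(t)>0$ for at most one $k$, which we call the \textit{level} of $t$. Define $y\in Y^\Z$ by $y(t)=\Gamma_k(\sigma_k(t))$ if $t$ has level $k$, and $y(t)=o$ if $t$ has no level.

\begin{lem}\label{est}
Let $t\in\Z$.
\begin{enumerate}[(a)]
\item If $t$ and $t+1$ both have levels, then these are equal. No multiple of $m_{k+1}$ has level $k$.
\item If $k\ge2$ and $|h|\le m_{k-1}$, then passing from $t$ to $t+h$ changes $\sigma_k$ by at most $1/32$ and $\Gamma_k\circ\sigma_k$ by at most $1/(k-1)$.
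\item For each $k$, either $\rho(y(t),y(t+m_k))\le2/k$, or both $\sigma_k(t)$ and $\sigma_k(t+m_k)$ are at least $1-32/q_k\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $t$ has level $k$, then $u_k(t\pm1)\le2\ell_k$. Hence $c_k(t\pm1)=0$, and $t\pm1$ cannot have a smaller level. This gives the first assertion. At multiples of $m_{k+1}$ we have $a_k=b_k=0$.

(b) The function $\sigma_k$ is $(2/m_k)$-Lipschitz, so it changes by at most $2/q_{k-1}$. Now use the choice of $q_{k-1}$.

(c) Pass from $t$ to $t+m_k$. The functions $a_j,b_j,c_j$ with $j<k$ do not change, while $a_k$ and the $c_j$ with $j\ge k$ change by at most $32/q_k$. Hence $\sigma_j$ for $j<k$, and also $\min\{\sigma_k,1\}=\min\{a_k,\inf_{j>k}c_j\}$, change by at most $32/q_k$. If $\sigma_k>1$ at one of the two times, the second alternative follows. Otherwise every $\Gamma_j\circ\sigma_j$ changes by at most $1/k$, by the choice of $q_k$ for $j\le k$ and by (b) for $j>k$. So if the two times have the same level, then $\rho(y(t),y(t+m_k))\le1/k$. If they do not, then both points are within $1/k$ of $o$.
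\end{proof}

Equip $Y^\Z$ with the metric $d(x,x')=\sup_h2^{-|h|}\rho(x(h),x'(h))$ and the homeomorphism $(Tx)(h)=S(x(h+1))$. Let $X$ be the closure of $\{T^ty\colon t\in\Z\}$.

\begin{thm}\label{levels}
The t.d.s. $(X,T)$ has the following properties:
\begin{enumerate}
\item it is rigid and transitive;
\item every $n$-tuple of points of $K(X)$ is positively recurrent;
\item $K(X)$ is not $(n+1)$-rigid, and so $X$ is not uniformly rigid;
\item it is aperiodic.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\delta_k=\max_{w\in Y}\rho(S^{m_k}w,w)$. The $m_k$ are powers of $2$, so $\delta_k\to0$.

(1) Let $x=\lim_iT^{t_i}y$ and $h\in\Z$. We may assume that $\lim_i\sigma_k(t_i+h)$ exists for each $k$. At most one of these limits is positive. For all other $k$, Lemma~\ref{est}(c) gives $\rho((T^{m_k}x)(h),x(h))\le2/k+\delta_k$. Thus $T^{m_k}\to\id$ pointwise on $X$. In particular $y$ is positively recurrent, so $X$ is transitive.

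(2) Let $A_1,\dots,A_n\in K(X)$ and $\ep>0$. Define the $1$-Lipschitz map $f\colon Y^\Z\to\R^n$ by $f(x)=(\dist(x,A_i))_{i=1}^n$. For $w\in Y$ let $w^*$ be the constant sequence with value $w$. Take $H$ with $2^{-H}<\ep$. There are arbitrarily large $k$ such that $w\mapsto f(w^*)$ varies by at most $\ep$ on $\bigcup_tS^t\gamma_k([0,1])$. Fix one with $m_{k-1}\ge2H$ and $2/(k-1)+\delta_k<\ep$. We claim that
\begin{equation}\label{frec}
\|f(T^{t+m_k}y)-f(T^ty)\|\le3\ep\qquad\text{for all }t\in\Z.
\end{equation}

If $\rho(y(t+h),y(t+h+m_k))\le2/k$ for all $|h|\le H$, then $d(T^{t+m_k}y,T^ty)<\ep$ and \eqref{frec} holds. Otherwise, by Lemma~\ref{est}(c), there is $|h|\le H$ such that $\sigma_k(t'+h)\ge1-32/q_k$ for both $t'=t$ and $t'=t+m_k$. For each of these $t'$, the point $y(t'+h)$ is within $1/k$ of some $w\in\gamma_k([0,1])$. By Lemma~\ref{est}(b), all the points $y(t'+h')$ with $|h'|\le H$ are within $2/(k-1)$ of $w$. Hence $d(T^{t'}y,(S^{t'}w)^*)<\ep$, and \eqref{frec} follows from the choice of $k$.

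By continuity $\|f\circ T^{m_k}-f\|\le3\ep$ on $X$, so $T^{m_k}A_i\subset B_{4\ep}(A_i)$ for all $i$. Together with \eqref{half} this proves (2).

(3) Put $A_i=\{x\in X\colon\pi_i(x(0))=1\}$ for $1\le i\le n+1$. Let $m\ne0$, and take $k$ with $m_k\mid m$ and $m_{k+1}\nmid m$. We first find $t\equiv m_{k+1}/2\pmod{m_{k+1}}$ such that
\begin{equation}\label{free}
c_j(t)=c_j(t+m)=2\qquad\text{for all }j>k.
\end{equation}
Start with $t_k=m_{k+1}/2$. Given $t_{j-1}\in[0,m_j)$, consider the numbers $t_{j-1}+rm_j$ with $0\le r<q_j$. The set where $c_j<2$ occupies a quarter of a period, so at most $2(q_j/4+1)<q_j$ of these numbers violate \eqref{free} for the index $j$. Let $t_j$ be the least of the others. The conditions for smaller indices are preserved by periodicity. Once $m_j>|m|$ the choice $r=0$ is allowed, so $t_j$ is eventually equal to the required $t$.

We have $\sigma_k(t)=2$, so $y(t)=\gamma_k(1)$ and $T^ty\in A_{i_k}$. (Every direction occurs, so all the $A_i$ are non-empty.) The time $t+m$ has no level $j>k$ by \eqref{free}. It has no level $j<k$, because it is a multiple of $m_k$. Moreover $u_k(t+m)\ge m_k$, so $\sigma_k(t+m)\le1$. Therefore $\pi_{i_k}(y(t+m))=0$, and $d_H(T^mA_{i_k},A_{i_k})\ge1$. As $m\neq0$ was arbitrary, $(A_1,\dots,A_{n+1})$ is not recurrent.

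(4) Suppose that $x=\lim_iT^{t_i}y$ has period $p$. Then $S^{jp}x(h+jp)=x(h)$ for all $j$ and $h$. Since $S$ is aperiodic, the sequence $x$ takes each value at most $p$ times. We may assume that for each $h$, either $t_i+h$ has a level for all large $i$, or it has none for all large $i$. At every $h$ of the second kind $x(h)=\lim_iS^{t_i}o$, so there are only finitely many such $h$. Thus all $h\ge h_0$ are of the first kind, for some $h_0$.

By Lemma~\ref{est}(a), the level of $t_i+h_0$ is shared by longer and longer intervals, and hence it tends to infinity. By Lemma~\ref{est}(b), $x(h+1)=x(h)$ for all $h\ge h_0$. This is a contradiction.
\end{proof}

\begin{cor}
For every $n\in\N$ there is a t.d.s. which is $n$-rigid but not $(n+1)$-rigid.
\end{cor}

\begin{proof}
Take the system $(K(X),T_K)$ of Theorem~\ref{levels}.
\end{proof}

\begin{rem}
If $Z$ is replaced by a point, then Proposition~\ref{cross} needs only the fact that the identity of a sphere is not null-homotopic. The same construction then gives an elementary example with properties (1)--(3).
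\end{rem}

A hyperspace of a non-trivial system is never minimal, so our examples leave the following open.

\begin{prob}
For $n\ge2$, is there a minimal t.d.s. which is $n$-rigid but not $(n+1)$-rigid?
\end{prob}

\appendix

\section{The proof of Proposition \ref{cross}}\label{app}

Dranishnikov and Levin \cite{DL} used the equivariant Sullivan conjecture to choose the $d_j$ so that every continuous map $Z\to\R^n$ is constant on some orbit. We need a version with parameters in $Q$. We follow their induction over the factors of $Z$, but work with stable cohomotopy. The Segal conjecture was applied to Borsuk--Ulam theorems earlier by Bartsch \cite{Ba}.

Let $G$ be a finite group, $V$ a real representation with one-point compactification $S^V$, and $P$ a finite $G$-complex. The equivariant stable cohomotopy group
$$\pi_G^V(P)=\varinjlim\nolimits_{V'}\,[S^{V'}\wedge P_+,S^{V'\oplus V}]^G$$
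is a module over the Burnside ring $A(G)$. Let $I\subset A(G)$ be the augmentation ideal. The \textit{Euler class} $e_V(P)\in\pi_G^V(P)$ is represented by the map $P_+\to S^V$ sending $P$ to $0$. It is natural in $P$. We use Carlsson's theorem \cite{Ca} in the form given by Adams, Haeberly, Jackowski and May \cite{AHJM}.

\begin{thm}[Segal conjecture]\label{segal}
Let $E_1\subset E_2\subset\cdots$ be finite free $G$-complexes with contractible union, and put $M=\pi_G^V(P)$. The projections $P\times E_d\to P$ induce a pro-isomorphism from $\{M/I^aM\}_a$ to $\{\pi_G^V(P\times E_d)\}_d$. In particular, for each $a$ there is $d$ such that the quotient map $M\to M/I^aM$ factors through the homomorphism $M\to\pi_G^V(P\times E_d)$.
\end{thm}

Put $G_k=\Z/2^k\Z$ and $Z_k=\prod_{j\le k}S(\C^{d_j})$, with the generator acting as $R$ does; $Z_0$ is a point. Let $V_k$ be the space of functions $G_k\to\R^n$ with sum zero, on which $G_k$ acts by translation.

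\begin{lem}\label{euler}
The numbers $d_j$ can be chosen so that $e_{V_k}(Z_k)\notin2\pi_{G_k}^{V_k}(Z_k)$ for all $k\ge0$.
\end{lem}

\begin{proof}
For $k=0$ the class is $1\in\Z$. Suppose that $d_1,\dots,d_k$ have been chosen, and put $G=G_{k+1}$, $V=V_{k+1}$ and $M=\pi_G^V(Z_k)$. The subgroup $H\subset G$ of order $2$ acts trivially on $Z_k$, and $V^H\cong V_k$. Restricting maps to $H$-fixed points gives a homomorphism $M\to\pi_{G_k}^{V_k}(Z_k)$ which takes $e_V(Z_k)$ to $e_{V_k}(Z_k)$. Hence $e_V(Z_k)\notin2M$.

Let $x_j\in A(G)$ be the class of the orbit with $2^j$ elements. The ideal $I$ is spanned by the elements $x_j-2^j$ with $j\ge1$, and $x_ix_j=2^ix_j$ for $i\le j$. So $I^2\subset2A(G)$. Apply Theorem~\ref{segal} with $a=2$ and $E_d=S(\C^d)$, on which $G$ acts freely by roots of unity. For some $d$ we obtain a homomorphism
$$\pi_G^V(Z_k\times S(\C^d))\to M/2M$$
which takes the Euler class to a non-zero element. Put $d_{k+1}=d$.
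\end{proof}

The last step is an equivariant form of the deduction of the Hex theorem from Brouwer's theorem; compare \cite{Ga}.

\begin{proof}[Proof of Proposition~\ref{cross}]
Take the $d_j$ from Lemma~\ref{euler}. Every continuous $f\colon Y\to\R^n$ is a uniform limit of maps which factor through the spaces $Z_k\times Q$, and crossings in $Z_k\times Q$ lift to $Y$. So it suffices to consider a map $f\colon P\to\R^n$, where $P=Z_k\times Q$, and to find a crossing in $P$ on whose $G_k$-orbit $f$ varies by at most $3\ep$. Suppose that there is none.

Let $\bar f(p)$ be the average of $f$ over the orbit of $p$. Define an equivariant map $f_0\colon P\to V_k$ by $f_0(p)(g)=f(gp)-\bar f(p)$. Cover $\R^n$ by open sets $O_1,\dots,O_{n+1}$ whose components have diameter less than $\ep$. For example, group the open stars in the barycentric subdivision of a fine triangulation according to the dimension of the original simplex. The sets
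$$W_i=\{p\in P\colon\|f_0(p)\|_\infty<\ep,\ \bar f(p)\in O_i\}$$
are open and invariant. By our assumption no path component of $W_i$ meets both $\{\pi_i=0\}$ and $\{\pi_i=1\}$. In particular $W_i\ne P$.

Put $h_i(p)=\dist(p,P\setminus W_i)$ on the path components of $W_i$ which meet $\{\pi_i=1\}$, and $h_i(p)=-\dist(p,P\setminus W_i)$ elsewhere. These components are open, so $h_i$ is continuous. It is invariant, non-negative on $\{\pi_i=1\}$ and non-positive on $\{\pi_i=0\}$. A zero of $f_0$ lies in some $W_i$. Hence the equivariant map
$$\Phi_0=(f_0,h_1,\dots,h_{n+1})\colon P\to V_k\oplus\R^{n+1}$$
has no zeros. Put $\Phi_1=(0,2\pi_1-1,\dots,2\pi_{n+1}-1)$. By the signs of the $h_i$, the maps $\Phi_\lambda=(1-\lambda)\Phi_0+\lambda\Phi_1$, $0\le\lambda\le1$, have no zeros on $Z_k\times\partial Q$.

Collapse the complement of a sufficiently small ball around $0$ in $V_k\oplus\R^{n+1}$. The $\Phi_\lambda$ then give an equivariant homotopy of based maps
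$$S^{n+1}\wedge(Z_k)_+=P/(Z_k\times\partial Q)\longrightarrow S^{V_k\oplus\R^{n+1}}.$$
It joins the constant map to the $(n+1)$-fold suspension of the map representing $e_{V_k}(Z_k)$. Thus $e_{V_k}(Z_k)=0$, contrary to Lemma~\ref{euler}.
\end{proof}

\end{document}
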